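\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{ex}[thm]{EXAMPLE}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\fX}{{\mathfrak{X}}}
\newcommand{\G}{\Gamma}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\vc}{{\rm vc}}

\begin{document}

\title{Invariant partitions and nilpotent Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}. Primary: 37B05, 37C15, 37C85}
\thanks{Keywords: equicontinuous Cantor actions, continuous orbit equivalence, return equivalence, nilpotent groups}

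\begin{abstract}
Hurder and Lukina proved that a Cantor action of a finitely generated group which is continuously orbit equivalent to a nilpotent Cantor action is return equivalent to it, and is itself nilpotent when the actions are effective. This note gives a short, elementary proof of their theorem. We show that the two groups preserve a common clopen partition, and restrict to the same set of maps on each of its atoms. The argument uses neither cocycles nor local quasi-analyticity. It therefore gives return equivalence for any two continuously orbit equivalent, minimal equicontinuous Cantor actions of finitely generated groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $\G$ be a countable group. A \emph{Cantor action} $(\fX,\G,\Phi)$ consists of a Cantor space $\fX$ and a homomorphism $\Phi \colon \G \to \Homeo(\fX)$. Following Hurder and Lukina \cite{HL2022}, we call the action \emph{nilpotent} if it is minimal and equicontinuous, and some subgroup of finite index in $\G$ is finitely generated and nilpotent.

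Minimal equicontinuous Cantor actions, also known as generalized odometers, are rigid under continuous orbit equivalence. For free actions of finitely generated groups, Cortez and Medynets \cite[Theorem~3.3]{CM2016} showed that such an equivalence restricts to an isomorphism between actions of subgroups of finite index. Related rigidity theorems for topologically free actions are due to Li \cite{Li2018}. Hurder and Lukina \cite[Theorem~1.5]{HL2020} obtained return equivalence when freeness is weakened to a property called local quasi-analyticity, and in \cite{HL2022} they proved the following theorem. The definitions are collected in Section~\ref{sec-basics}.

\begin{thm}[{\cite[Theorem~1.1]{HL2022}}]\label{thm-main}
Suppose that a nilpotent Cantor action $(\fX_1,\G_1,\Phi_1)$ is continuously orbit equivalent to a Cantor action $(\fX_2,\G_2,\Phi_2)$ of a finitely generated group. Then:
\begin{enumerate}
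\item The two actions are return equivalent.
\item If $\Phi_2$ is effective, then $(\fX_2,\G_2,\Phi_2)$ is a nilpotent Cantor action.
\item If $\Phi_1$ and $\Phi_2$ are topologically free, then some nilpotent subgroup of finite index in $\G_1$ is isomorphic to a subgroup of finite index in $\G_2$. In particular, the two groups are commensurable.
\end{enumerate}
\end{thm}

Finite generation of $\G_2$ is assumed in the abstract of \cite{HL2022} and in the proof given there, although the displayed statement does not repeat it. Without it, (1) and (2) are false (Example~\ref{ex-full}), while (3) remains true (Remark~\ref{rmk-fg}).

The proof in \cite{HL2022} first shows that $\Phi_2$ is equicontinuous, by a metric shadowing argument. It then uses the Noetherian property of $\G_1$ and \cite[Theorem~1.6]{HL2020} to see that $\Phi_1$ is locally quasi-analytic. On a small clopen set this turns one of the orbit functions into a cocycle, and results from \cite{HL2021} reduce the cocycle to a homomorphism. Three further lemmas show that this homomorphism gives a return equivalence.

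We replace all of these steps with a single induction, Lemma~\ref{lem-words}, which is applied twice to the same partition. Local quasi-analyticity serves in \cite{HL2022} to single out the group element that represents a given map on a small set. We compare the restricted maps themselves, so it does not matter which elements represent them. Nilpotency plays no part in this, and we obtain a more general result.

\begin{thm}\label{thm-return}
Let $(\fX_1,\G_1,\Phi_1)$ and $(\fX_2,\G_2,\Phi_2)$ be continuously orbit equivalent Cantor actions of finitely generated groups. If $\Phi_1$ is minimal and equicontinuous, then so is $\Phi_2$, and the two actions are return equivalent.
\end{thm}

This removes the hypothesis of local quasi-analyticity from \cite[Theorem~1.5]{HL2020} and \cite[Theorem~4.1]{HL2022}. To our knowledge, return equivalence was previously known only under a hypothesis of that kind.

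The ingredients have clear antecedents. Choosing a partition on which the generators are represented by single elements, and then propagating along words, is the idea of the proof of \cite[Theorem~3.3]{CM2016}. It is used again in \cite[Proposition~3.1]{HL2022}. Lemma~\ref{lem-words} is a cocycle-free form of the observation that the elements of the topological full group which are compatible with an invariant partition form a group. For this, see Matui \cite[Proposition~2.1]{Matui2013} for $\mZ$-odometers, and \cite[Section~4]{CM2016} for free odometers defined by normal subgroups. The embedding into a product of holonomy groups, which gives part (2), is the one in \cite[Section~5]{HL2022}. Our contribution is to see that the induction needs no freeness of any kind, and that its conclusion allows it to be repeated with the two groups exchanged.

Section~\ref{sec-basics} contains the definitions and a standard description of equicontinuity. Theorem~\ref{thm-return} is proved in Section~\ref{sec-return}, and Theorem~\ref{thm-main} in Section~\ref{sec-nilpotent}. In Section~\ref{sec-class} we read off the invariance of the virtual nilpotency class, which is \cite[Theorem~1.2]{HL2022}. The proofs do not depend on any result of the papers cited above.

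\section{Cantor actions}\label{sec-basics}

The terminology in this section is that of \cite{HL2022}.

\subsection{Basic concepts}

Let $(\fX,\G,\Phi)$ be a Cantor action, fix a compatible metric $d$ on $\fX$, and abbreviate $\Phi(g)(x)$ to $g \cdot x$. The action is \emph{minimal} if all orbits are dense, and \emph{effective} if $\Phi$ is injective. It is \emph{equicontinuous} if each $\e>0$ admits $\delta>0$ such that $d(g\cdot x,g\cdot y)<\e$ whenever $d(x,y)<\delta$ and $g \in \G$.

The action is \emph{topologically free} if the points fixed by some $g \neq e$ form a meager set. Non-empty open subsets of $\fX$ are not meager, so in that case only $e$ acts as the identity on a non-empty open set.

A non-empty clopen set $U$ is \emph{adapted} if each translate $g \cdot U$ is equal to $U$ or disjoint from it. Its \emph{stabilizer} and its \emph{holonomy group} are
\[
\G_U=\{g\in\G \mid g\cdot U=U\} \ , \qquad H_U=\{\Phi(g)|U \mid g\in\G_U\}\subset\Homeo(U) \ .
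\]

By a \emph{partition} of $\fX$ we mean a finite partition into non-empty clopen sets, called \emph{atoms}. Its \emph{mesh} is the largest diameter of an atom. A partition is \emph{invariant} if the action permutes its atoms. Each atom is then adapted, and its stabilizer has finite index.

The next lemma is folklore. We include the usual coding argument, which can be found in \cite[Proposition~3.1]{HL2020}.

\begin{lemma}\label{lem-partition}
A Cantor action is equicontinuous if and only if it has invariant partitions of arbitrarily small mesh.
\end{lemma}

\begin{proof}
Given an invariant partition of mesh less than $\e$, its Lebesgue number serves as $\delta$ in the definition of equicontinuity.

Conversely, let the action be equicontinuous, and let $\cQ$ be any partition of mesh less than $\e$. Write $x\sim y$ if, for every $g\in\G$, the points $g\cdot x$ and $g\cdot y$ lie in a common atom of $\cQ$. This equivalence relation is $\G$-invariant, and each class lies in an atom of $\cQ$. Equicontinuity, applied to a Lebesgue number of $\cQ$, shows that the classes are open. By compactness they are finite in number, so they form an invariant partition of mesh less than $\e$.
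\end{proof}

\subsection{Equivalence of Cantor actions}

For two actions $(\fX_i,\G_i,\Phi_i)$, $i=1,2$, we denote the stabilizers and holonomy groups by $\G_{i,U}$ and $H_{i,U}$.

\begin{defn}
Two minimal equicontinuous Cantor actions are \emph{return equivalent} if there are adapted sets $U\subset\fX_1$ and $V\subset\fX_2$, and a homeomorphism $U\to V$ which conjugates $H_{1,U}$ onto $H_{2,V}$.
\end{defn}

\begin{defn}
A homeomorphism $h\colon\fX_1\to\fX_2$ is a \emph{continuous orbit equivalence} if there are continuous maps $\alpha\colon\G_1\times\fX_1\to\G_2$ and $\beta\colon\G_2\times\fX_2\to\G_1$ such that
\[
h(g_1\cdot x)=\alpha(g_1,x)\cdot h(x) \ , \qquad h^{-1}(g_2\cdot y)=\beta(g_2,y)\cdot h^{-1}(y)
\]
for all $g_i \in \G_i$, $x \in \fX_1$ and $y \in \fX_2$. No cocycle identity is required.
\end{defn}

Conjugating $\Phi_2$ by $h$ affects none of our hypotheses or conclusions. So from now on we take $\fX_1=\fX_2=\fX$ and $h$ the identity, and we set $G_i=\Phi_i(\G_i)\subset\Homeo(\fX)$. As $\alpha$ and $\beta$ are locally constant, we have:
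\begin{equation}\label{eq-local}
\parbox{0.8\textwidth}{\emph{Near any given point of $\fX$, each element of $G_1$ agrees with some element of $G_2$, and each element of $G_2$ agrees with some element of $G_1$.}}
\end{equation}
This is all that we use of the orbit equivalence.

\section{Equicontinuity and return equivalence}\label{sec-return}

For a group $G\subset\Homeo(\fX)$ and a set $A\subset\fX$, let $G|A$ denote the set of all restrictions $g|A\colon A\to\fX$ with $g\in G$. These maps need not preserve $A$.

\begin{lemma}\label{lem-words}
Let $G$ and $G'$ be subgroups of $\Homeo(\fX)$, let $S=S^{-1}$ generate $G'$, and let $\cP$ be a $G$-invariant partition. Suppose that $s|A\in G|A$ for all $s\in S$ and $A\in\cP$. Then $G'|A\subset G|A$ for all $A\in\cP$. In particular, $\cP$ is $G'$-invariant.
\end{lemma}

\begin{proof}
Fix $A\in\cP$. We show that $f|A\in G|A$ by induction on the word length of $f\in G'$, the case of the identity being clear. Suppose that $f|A=g|A$ with $g\in G$, and let $s\in S$. Since $g(A)$ is an atom, $s$ agrees on $g(A)$ with some $k\in G$. Hence $(sf)|A=(kg)|A$, which completes the induction. Finally, $f(A)=g(A)$ is an atom, so $G'$ permutes the atoms.
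\end{proof}

\begin{prop}\label{prop-common}
Let $G_1,G_2\subset\Homeo(\fX)$ be finitely generated groups which satisfy \eqref{eq-local}, with $G_1$ acting equicontinuously. Then there are partitions $\cP$ of arbitrarily small mesh which are invariant under both groups, and satisfy
\[
G_1|A=G_2|A \quad \text{for all } A\in\cP \ .
\]
\end{prop}

\begin{proof}
Choose a finite symmetric generating set $S_i$ of $G_i$, for $i=1,2$. By \eqref{eq-local}, each of these generators determines an open cover of $\fX$, on each member of which it agrees with a single element of the other group. Let $\lambda>0$ be a common Lebesgue number for these finitely many covers. By Lemma~\ref{lem-partition} there are $G_1$-invariant partitions of arbitrarily small mesh. Let $\cP$ be any one with mesh less than $\lambda$. Then for every $A\in\cP$,
\[
s|A\in G_1|A \ \text{ for } s\in S_2 \ , \qquad s|A\in G_2|A \ \text{ for } s\in S_1 \ .
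\]
Lemma~\ref{lem-words} with $(G,G')=(G_1,G_2)$ gives $G_2|A\subset G_1|A$, and shows that $\cP$ is $G_2$-invariant. So the lemma also applies with $(G,G')=(G_2,G_1)$, and gives the opposite inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-return}]
The two actions have the same orbits, so $\Phi_2$ is minimal. It is equicontinuous by Proposition~\ref{prop-common} and Lemma~\ref{lem-partition}. Fix a partition $\cP$ as in the proposition. Each of its atoms $A$ is adapted to both actions, and $H_{i,A}$ consists of the maps in $G_i|A$ whose image is $A$. Therefore
\begin{equation}\label{eq-holonomy}
H_{1,A}=H_{2,A} \quad \text{for all } A\in\cP \ ,
\end{equation}
and the identity map of any atom is a return equivalence.
\end{proof}

\section{Nilpotent actions}\label{sec-nilpotent}

We now deduce Theorem~\ref{thm-main}, and then discuss its hypothesis on $\G_2$.

Let $\cN_c$ be the class of groups having a subgroup of finite index which is nilpotent of class at most $c$. This class is closed under subgroups, quotients and finite direct products, as one sees by taking intersections, images and products of the nilpotent subgroups. Also, a group belongs to $\cN_c$ as soon as one of its subgroups of finite index does.

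\begin{proof}[Proof of Theorem~\ref{thm-main}]
The group $\G_1$ is finitely generated, since it has a finitely generated subgroup of finite index. Thus Theorem~\ref{thm-return} applies. It gives (1), and shows that $\Phi_2$ is minimal and equicontinuous. Let $\cP$ be the partition in \eqref{eq-holonomy}.

For (2), take any $c$ with $\G_1\in\cN_c$. For each atom $A$, the group $H_{2,A}=H_{1,A}$ is a quotient of $\G_{1,A}\subset\G_1$, so it lies in $\cN_c$. The subgroup $C=\bigcap_{A\in\cP}\G_{2,A}$ has finite index in $\G_2$. As $\Phi_2$ is effective, restriction to the atoms is an injective homomorphism
\[
C\longrightarrow\prod_{A\in\cP}H_{2,A} \ .
\]
Hence $C\in\cN_c$, and so $\G_2\in\cN_c$. A nilpotent subgroup of finite index in $\G_2$ is finitely generated because $\G_2$ is. This proves (2).

For (3), fix an atom $A$. By topological freeness, the restriction maps $\G_{i,A}\to H_{i,A}$ are injective. So
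\[
\G_{1,A}\cong H_{1,A}=H_{2,A}\cong\G_{2,A} \ .
\]
Intersect $\G_{1,A}$ with a nilpotent subgroup of finite index in $\G_1$. This intersection and its image in $\G_{2,A}$ are the required subgroups.
\end{proof}

\begin{remark}\label{rmk-fg}
In part (3), finite generation of $\G_2$ follows from the other hypotheses. Indeed, by \eqref{eq-local} and compactness there is a finitely generated subgroup $\Lambda\subset\G_2$ such that each member of a finite symmetric generating set of $G_1$ agrees, near each point, with an element of $\Phi_2(\Lambda)$. By composition, the same holds for every element of $G_1$. Now let $g\in\G_2$. Using \eqref{eq-local} again, we find $k\in\Lambda$ such that $\Phi_2(g)$ and $\Phi_2(k)$ agree on a non-empty open set. Topological freeness gives $g=k$, so $\G_2=\Lambda$.
\end{remark}

\begin{ex}\label{ex-full}
Parts (1) and (2) fail if $\G_2$ is only assumed to be countable. Let $\fX$ be the group of $2$-adic integers, with $\G_1=\mZ$ acting by translation. This is an effective nilpotent Cantor action, and all of its holonomy groups are cyclic. Let $\G_2$ be its topological full group, that is, the countable group of homeomorphisms of the form $x\mapsto x+n(x)$ with $n\colon\fX\to\mZ$ continuous. The action of $\G_2$ is effective, and the identity map is a continuous orbit equivalence between the two actions.

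Any non-empty clopen set $V$ contains a coset of $2^k\fX$ for some $k$, and this coset is a union of four cosets of $2^{k+2}\fX$. Every permutation of these four is realized by an element of $\G_2$ which translates each of them by an integer and fixes the rest of $\fX$. Thus no holonomy group of $\Phi_2$ is abelian, and the conclusion of (1) fails. By Theorem~\ref{thm-return}, the group $\G_2$ cannot be finitely generated. So $\Phi_2$ is not a nilpotent Cantor action, and the conclusion of (2) fails too.
\end{ex}

\section{Virtual nilpotency class}\label{sec-class}

For a finitely generated, virtually nilpotent group $\G$, let $\vc(\G)$ be the least $c$ such that $\G\in\cN_c$. In \cite[Section~6]{HL2022} this number is defined as the common nilpotency class of the torsion-free nilpotent subgroups of finite index in $\G$. The two definitions agree, because a finitely generated nilpotent group has a torsion-free subgroup of finite index, and passing to a subgroup does not raise the class.

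\begin{cor}[{\cite[Theorem~1.2]{HL2022}}]
In the setting of Theorem~\ref{thm-main}, if both actions are effective, then $\vc(\G_1)=\vc(\G_2)$.
\end{cor}

\begin{proof}
The proof of part (2) shows that $\G_1\in\cN_c$ implies $\G_2\in\cN_c$, so $\vc(\G_2)\leq\vc(\G_1)$. It also shows that $\Phi_2$ is a nilpotent Cantor action, so we may exchange the two actions to get the opposite inequality.
\end{proof}

\end{document}
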